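# Non-degenerate singularities of bi-Hamiltonian systems: arbitrary pencils and singular leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolsinov and Izosimov characterised the non-degenerate singular points of bi-Hamiltonian systems for Kronecker pencils on regular symplectic leaves, and left the case of symplectic pencils open. We prove a necessary and sufficient criterion, with a formula for the Williamson type, for pencils of any Jordan–Kronecker type and for regular and singular leaves. We also prove a rigidity theorem for collisions of eigenvalues. For symplectic pencils it reduces non-degeneracy to explicit Morse conditions on the eigenvalues.

## 1. Known results and what is new

The Casimir functions of a pencil of compatible Poisson brackets commute. The main theorem of Bolsinov and Izosimov [BI, §2.4] says that a singular point of this family is non-degenerate if and only if the pencil is diagonalizable there and all its linearizations are non-degenerate. The type of the point is the sum of the types of the linearizations.

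That theorem assumes that **the pencil is Kronecker** and that **the symplectic leaf is regular**. The case of symplectic pencils is posed as an open problem in [BI, §1.1]. Outside these hypotheses, the closest results I know are the following.

- Bolsinov [B] gave a completeness criterion on singular leaves.
- For non-Kronecker pencils one adds to the Casimirs the coefficients of the characteristic polynomial, or of its factors. Commutativity and completeness criteria are due to Izosimov [I1] and Kozlov [K1, K2].
- For symplectic pencils, Bolsinov, Konyaev and Matveev [BKM1] found a normal form at collisions of eigenvalues where the traces of powers of the recursion operator stay independent. These are regular points of the integrable system. A related question about critical points is [BKM2, Problem 73].
- For Lax systems on matrix polynomials, Izosimov [I2] proved that a nodal spectral curve is sufficient for non-degeneracy.

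Theorem 1 below removes both hypotheses from the theorem of [BI]. Theorem 2 is a rigidity result with no counterpart in the Kronecker case. Together they give explicit criteria for mixed pencils (Corollary 3), singular leaves (Corollary 4) and symplectic pencils (Corollary 5 and Theorem 7). The last two answer the problem of [BI].

As in [BI], we assume that some member of the pencil has maximal rank at the point. Without this, the local Casimirs that define the system need not exist.

## 2. Statements

### 2.1. The pencil

Let $P,Q$ be compatible smooth Poisson tensors near $x\in M$. Put $P_t=P-tQ$ and $P_\infty=Q$, with brackets $\{\,,\}_t$, and write $P\xi=P(\xi,\cdot)$. Let $2n$ be the maximal rank in the pencil near $x$. We choose the generators so that $Q(x)$ has rank $2n$. Functions and tangent spaces are complexified.

At $x$ define
$$\Lambda=\{\lambda\in\mathbb C:\operatorname{rank}P_\lambda<2n\},\qquad L=\sum_{c\notin\Lambda}\ker P_c .$$
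We use the following standard consequences of the Jordan–Kronecker theorem ([T]; see also [BI, §4.1]). They hold over any algebraically closed field of characteristic zero.

- **(L1)** The kernels of any infinite set of forms $P_c$ of rank $2n$ span $L$. The space $L$ is isotropic for all $P_t$. The space $P_t(L)$, and hence its annihilator $L^\perp$, is the same for all $t$, including $t=\infty$.
- **(L2)** $Q$ is non-degenerate on $V=L^\perp/L$. The operator $R$ on $V$ defined by $P(u,v)=Q(Ru,v)$ has spectrum $\Lambda$, and its Jordan blocks occur in equal pairs. Its generalized eigenspaces $V_\lambda$ are mutually orthogonal. Write $\dim V_\lambda=2d_\lambda$.
- **(L3)** $\ker P_\lambda$ lies in $L^\perp$ and projects onto $\ker(R-\lambda)$.
- **(L4)** The greatest common divisor of the principal $2n\times2n$ Pfaffians of $P_t$ is $\prod(t-\lambda)^{d_\lambda}$.

The space $\mathfrak g_\lambda=\ker P_\lambda(x)$ is a Lie algebra under $[df,dg]=d\{f,g\}_\lambda(x)$. Put
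$$\mathfrak h_\lambda=\ker\big(Q|_{\mathfrak g_\lambda}\big),\qquad \mathfrak z_\lambda=\mathfrak g_\lambda\cap L .$$
These are subalgebras, and $\mathfrak z_\lambda\subset\mathfrak h_\lambda$ is abelian [BI].

### 2.2. The integrals

Fix an infinite set $\Omega\subset\mathbb R\setminus\Lambda$. Fix also monic polynomials $\chi_1(t),\dots,\chi_r(t)$, $r\ge0$, whose coefficients are smooth complex functions. We require that conjugation permutes the $\chi_j$, and that at every point near $x$ their product divides all principal $2n\times 2n$ Pfaffians of $P_t$.

Let $\mathcal F$ be generated by the local Casimirs of $P_\omega$, $\omega\in\Omega$, and the coefficients of the $\chi_j$. This covers the following cases:

- $r=0$, which is the family of [BI];
- the traces of powers of the recursion operator of a symplectic pencil;
- for any analytic pencil, the Casimirs together with the coefficients of the characteristic polynomial, or of its irreducible factors.

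Adding functions of the generators does not affect non-degeneracy or type. So, after factoring further by Hensel's lemma, we assume
$$\chi_j(t)|_x=(t-\lambda_j)^{m_j}.$$
We say that $\chi_j$ *passes through* $\lambda_j$. Let $\tau_j$ be the sum of its roots.

Put $W=d\mathcal F(x)$ and $U=W/L$. We show in §3 that $U=\bigoplus U_\lambda$, where $U_\lambda\subset V_\lambda$ is spanned by the differentials of the coefficients of the factors through $\lambda$.

### 2.3. Non-degeneracy

Fix **any** $\alpha\in\mathbb R\cup\{\infty\}$, and let $O$ be the symplectic leaf of $P_\alpha$ through $x$. This leaf is singular exactly when $\alpha\in\Lambda$.

Let $W_O$ be the image of $W$ in $T_x^*O$. Put $T=W_O^\perp/W_O$ and $\dim T=2s$, so that $s$ is the corank of $x$. The transposed linearizations of those Hamiltonian fields of $\mathcal F|_O$ that vanish at $x$ form a commutative subalgebra of $\mathfrak{sp}(T)$. The point is *non-degenerate* if this is a Cartan subalgebra. We include regular points, for which $s=0$.

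The weights (joint eigenvalues) of a commutative subalgebra of $\mathfrak{sp}(T)$ come in pairs $\pm\beta$. They therefore span a space of dimension at most $s$, with equality exactly for Cartan subalgebras.

In the Cartan case, a pair $\pm\beta$ is *elliptic* if $\bar\beta=-\beta$ and *hyperbolic* if $\bar\beta=\beta$. The remaining weights form *focus–focus* quadruples $\pm\beta,\pm\bar\beta$. The three counts are the Williamson type.

### 2.4. The criterion

For $\lambda\in\Lambda$ we define a space $\mathfrak a_\lambda$ of operators on $\mathfrak g_\lambda$. Take a function $h$ with $dh(x)\in W$ and a combination $\varphi=\sum_{\lambda_j=\lambda}c_j\tau_j$ such that
$$P_\lambda\,dh+Q\,d\varphi=0\quad\text{at }x.$$
If $\lambda=\alpha$, we require $\varphi=0$. The corresponding operator is
$$dg(x)\longmapsto d\big(\{h,g\}_\lambda+\{\varphi,g\}_\infty\big)(x),\qquad dg(x)\in\mathfrak g_\lambda. \tag{1}$$

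Since $P_\lambda dg(x)=0$, this depends on $h$ only through $dh(x)$. Thus it is computed from $W$, the 1-jet of the pencil and the 2-jets of the $\tau_j$. No Casimir has to be known. For $\varphi=0$ it is simply $\operatorname{ad}dh(x)$.

Define a space $\mathfrak k_\lambda$ and a number $s_\lambda$ as follows, where $N=(R-\alpha)|_{V_\alpha}$:
$$\begin{aligned}
\lambda\ne\alpha:&\qquad \mathfrak k_\lambda=\mathfrak g_\lambda,& s_\lambda&=d_\lambda-\dim U_\lambda;\\
\lambda=\alpha:&\qquad \mathfrak k_\alpha=\mathfrak h_\alpha,& s_\alpha&=\tfrac12\operatorname{rank}N-\dim NU_\alpha .
\end{aligned}$$

**Theorem 1 (criterion and type).** *The operators in $\mathfrak a_\lambda$ commute and preserve $\mathfrak k_\lambda$. Let $\rho_\lambda$ be the dimension of the span of their weights on $\mathfrak k_\lambda$. Then $s=\sum s_\lambda$ and $\rho_\lambda\le s_\lambda$. The point $x$ is non-degenerate for $\mathcal F|_O$ if and only if*
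$$\rho_\lambda=s_\lambda\quad\text{for all }\lambda\in\Lambda .$$
*In that case each real $\lambda$ contributes to the type the elliptic pairs, hyperbolic pairs and focus–focus quadruples among these weights. Each non-real pair $\{\lambda,\bar\lambda\}$ contributes $s_\lambda$ focus–focus components.*

**Theorem 2 (rigidity).** *Let $x$ be non-degenerate for $\mathcal F|_O$, and let $\lambda\in\Lambda\setminus\{\alpha\}$. Consider the differentials at $x$ of the non-leading coefficients of the factors through $\lambda$. The space of linear relations among them modulo $L$ is spanned by relations of the forms*
$$d\mu\in L\qquad\text{and}\qquad d\mu-d\mu'\in L,$$
*where $t-\mu$ and $t-\mu'$ are among the factors of degree one.*

So the coefficients of a factor of degree at least two take part in no relation.

### 2.5. Explicit forms

**Corollary 3 (mixed pencils).** *Suppose that at most one factor passes through each $\lambda$, as happens when one starts from a single characteristic polynomial. Let $m_\lambda\ge0$ be its degree. Then $x$ is non-degenerate if and only if $\rho_\alpha=s_\alpha$ (when $\alpha\in\Lambda$) and every $\lambda\in\Lambda\setminus\{\alpha\}$ satisfies one of the following.*

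*(a) The differentials of the $m_\lambda$ coefficients are independent modulo $L$, and the roots of $\mathfrak z_\lambda$ in $\mathfrak g_\lambda$ span a space of dimension $d_\lambda-m_\lambda$.*

*(b) The factor is $t-\mu$, with $d\mu(x)\in L$, and $\rho_\lambda=d_\lambda$.*

Call a Lie algebra $\mathfrak k$ with an abelian subalgebra $\mathfrak z$ a *non-degenerate pair* if
$$\mathfrak k=\mathfrak z\oplus\bigoplus_i(\mathfrak k^{\beta_i}\oplus\mathfrak k^{-\beta_i}),$$
where the root spaces are one-dimensional and the $\beta_i$ are linearly independent. Such pairs are classified in [BI, §§2.5, 4.7, 4.8].

**Corollary 4 (Casimirs on any leaf).** *Let $r=0$. Then $x$ is non-degenerate if and only if both of the following hold.*

*(i) For each $\lambda\in\Lambda\setminus\{\alpha\}$, we have $R=\lambda$ on $V_\lambda$, and $(\mathfrak g_\lambda,\mathfrak z_\lambda)$ is a non-degenerate pair.*

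*(ii) If $\alpha\in\Lambda$, then $(R-\alpha)^2=0$ on $V_\alpha$, and $(\mathfrak h_\alpha,\mathfrak z_\alpha)$ is a non-degenerate pair.*

For $\alpha\notin\Lambda$ this is the theorem of [BI]. On singular leaves diagonalizability is no longer necessary; §7 gives an example.

In the remaining statements the pencil is *symplectic*: $Q$ is invertible, $\alpha=\infty$, and $\det(t-R)=(\prod\chi_j)^2$.

**Corollary 5 (symplectic pencils).** *For $\lambda\in\Lambda$, let $\chi_\lambda$ be the factor of $\det(t-R)^{1/2}$ formed by all roots near $\lambda$. The point $x$ is non-degenerate for $\operatorname{tr}R,\dots,\operatorname{tr}R^n$ if and only if every $\lambda\in\Lambda$ satisfies one of the following.*

*(a) The $d_\lambda$ coefficients of $\chi_\lambda$ have independent differentials at $x$.*

*(b) $\chi_\lambda=t-\mu$, $d\mu(x)=0$, and $d^2\mu(x)$ is non-degenerate on the plane $Q(\mathfrak g_\lambda)$.*

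*Only case (b) contributes to the type. A real $\lambda$ gives an elliptic component if this form is definite, and a hyperbolic one otherwise. A non-real pair gives a focus–focus component.*

**Corollary 6.** *Suppose that $M$ is closed and that every point is non-degenerate for $\operatorname{tr}R,\dots,\operatorname{tr}R^n$. Then $R$ has $n$ distinct real eigenvalues at every point, so $TM$ is a sum of $n$ symplectic plane bundles. In particular, no such pencil exists on $\mathbb{CP}^n$, $n\ge2$, with $Q$ the Fubini–Study structure.*

More singularities appear when colliding smooth eigenvalues are used as separate integrals, as in the examples of [BQT]. Call a function *nodal* if it vanishes at $x$ together with its differential, and its Hessian is a product $\eta\eta'$ of covectors with $Q(\eta,\eta')\neq0$.

Let $\Gamma$ be the following graph. Its vertices are the roots of the factors of degree one and the constant functions $\lambda\in\Lambda$. Two vertices are joined if their difference is nodal.

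**Theorem 7 (symplectic pencils, any factorization).** *A point of corank $s$ is non-degenerate if and only if $\Gamma$ has $s$ edges with pairwise non-proportional Hessians. In that case $\Gamma$ has no other edges and is a forest. Every finite forest occurs, with each edge prescribed to be elliptic or hyperbolic.*

## 3. The module of integrals

**Lemma 8.** *Let $\chi(t)$ be monic with smooth coefficients. Suppose that it divides all principal $2n\times2n$ Pfaffians of $P_t$ on an open set where $\operatorname{rank}Q=2n$. If $\tau$ is the sum of its roots, then*
$$P_t\,d\chi(t)=\chi(t)\,Q\,d\tau. \tag{2}$$

*Proof.* Take Taylor series at any point, and work in the factorial ring $\mathbb C[[y]][t]$. Let $\pi$ be an irreducible factor of $\chi$. Write $\wedge^nP_t=\pi^eB$ with $e\ge1$ and $\pi\nmid B$.

Every field $X=P_t\,dg$ preserves $\wedge^nP_t$, so $eX(\pi)B+\pi\,\mathcal L_XB=0$. Hence $\pi\mid X(\pi)$, and therefore $\chi\mid X(\chi)$.

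Thus $\chi$ divides $P_t\,d\chi$, whose degree in $t$ is at most $\deg\chi$. Comparing leading coefficients gives (2) at the chosen point. ∎

Let $\mathcal C_\omega$ be the space of germs of Casimirs of $P_\omega$. Let $\mathcal H_j$ be the space of holomorphic germs $\psi(t)$ at $\lambda_j$. To $\psi\in\mathcal H_j$ attach the function
$$H_j[\psi]=\sum_{\chi_j(\mu)=0}\ \int_{\lambda_j}^{\mu}\psi(t)\,dt ,$$
with roots counted with multiplicity. It is a holomorphic function of the coefficients of $\chi_j$. Conversely, those coefficients are polynomials in such functions, by Newton's identities.

We may therefore take $\mathcal F$ to be the space of functions defined by the elements of
$$\mathfrak F=\bigoplus_{\omega\in\Omega}\mathcal C_\omega\ \oplus\ \bigoplus_j\mathcal H_j .$$
We use the same letter for an element of $\mathfrak F$ and for its function.

Make $\mathfrak F$ a $\mathbb C[t]$-module by letting $t$ act as $\omega$ on $\mathcal C_\omega$ and by multiplication on $\mathcal H_j$. Then $t-c$ is invertible on all summands except $\mathcal C_c$ and those $\mathcal H_j$ with $\lambda_j=c$.

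**Lemma 9.** *For $f\in\mathfrak F$ we have $P\,df=Q\,d(tf)$. The functions in $\mathfrak F$ commute for all brackets of the pencil. The fields $X_f=Q\,df$ preserve both $P$ and $Q$.*

*Proof.* On a dense open set near $x$, the roots of the $\chi_j$ are locally smooth functions of constant multiplicity. There Lemma 8, applied to $t-\mu$, gives $P\,d\mu=\mu\,Q\,d\mu$. Since $dH_j[\psi]=\sum\psi(\mu)\,d\mu$, the first assertion follows by continuity. For Casimirs it is immediate.

The kernels of two different members of a pencil are orthogonal for all its forms. Together with the isotropy in (L1), this gives commutativity on the dense set, and hence everywhere.

Finally, the coefficient of $t$ in $\mathcal L_{P_tdf}P_t=0$ gives
$$\mathcal L_{Q\,df}P=-\mathcal L_{P\,df}Q=-\mathcal L_{Q\,d(tf)}Q=0.\qquad∎$$

It follows that $L\subset W\subset L^\perp$ and that $R[df]=[d(tf)]$ in $V$. The image of $\mathcal H_j$ in $V$ is thus $R$-invariant, and $R-c$ is surjective on it for $c\neq\lambda_j$. So this image lies in $V_{\lambda_j}$. By Newton's identities it is generated over $\mathbb C[R]$ by $[d\tau_j]$. This proves the description of $U$ in §2.2.

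Put $\varepsilon=t-\alpha$ for finite $\alpha$, and $\varepsilon=1$ for $\alpha=\infty$. In both cases $P_\alpha df=X_{\varepsilon f}$.

## 4. Proof of Theorem 1

For $f\in\mathfrak F$ with $X_f(x)=0$, define an operator $D_f$ on $T_x^*M$ by $D_f(dg)=d(X_fg)(x)$. By Lemma 9 these operators commute, kill $W$, and are skew for $P$ and $Q$. So they preserve $L$, $L^\perp$, $\mathfrak g_\lambda$ and $\mathfrak h_\lambda$, and they commute with $R$ on $V$.

Let $\mathcal D$ be the space of all $D_f|_V$. Let $\mathcal D^\alpha$ be the subspace given by $f\in\varepsilon\mathfrak F$. The subalgebra in §2.3 is the one induced by $\mathcal D^\alpha$.

**Step 1: restriction to $\mathfrak g_\lambda$.** Let $\lambda\in\Lambda$. Every $f\in\mathfrak F$ can be written as $f=(t-\lambda)h+\varphi$, where $h\in\mathfrak F$ and $\varphi$ is a sum of constant germs in the $\mathcal H_j$ with $\lambda_j=\lambda$. Then
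$$X_f=P_\lambda dh+Q\,d\varphi .$$
Here $H_j[1]=\tau_j+\text{const}$, and $dh(x)$ can be any element of $W$.

Hence, for $\lambda\ne\alpha$, the restrictions $D_f|_{\mathfrak g_\lambda}$ form exactly $\mathfrak a_\lambda$. For $\lambda=\alpha$, the restrictions with $f\in\varepsilon\mathfrak F$ form exactly $\mathfrak a_\alpha$. In particular $\mathfrak a_\lambda$ is commutative and preserves $\mathfrak k_\lambda$.

**Step 2: different eigenvalues decouple.** This step extends the use of the recursion operator in [BI, §4.3].

Suppose that $h\in\mathfrak F$ and $dh(x)=0$. For $c\in\mathbb C$ we have
$$D_h\eta=-d^2h(Q\eta,\cdot),\qquad D_{(t-c)h}\eta=-d^2h(P_c\eta,\cdot).$$
Let $\eta,\eta'\in L^\perp$ with $[\eta']=(R-c)[\eta]$. Then $P_c\eta-Q\eta'$ annihilates $L^\perp$, so it lies in $Q(L)$. Since $D_hL=0$, we get
$$D_{(t-c)h}=D_h\,(R-c)\quad\text{on }V. \tag{3}$$

Now let $X_f(x)=0$. For all but finitely many $\omega\in\Omega$ we can write $f=(t-\omega)h$. Then $P_\omega dh(x)=0$. Subtracting from $h$ an element of $\mathcal C_\omega$ does not change $f$, and in this way we arrange $dh(x)=0$. By (3),
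$$D_f(R-\omega)^{-1}=D_h .$$

Any infinite set of resolvents of $R$ spans $\mathbb C[R]$. Hence $\mathcal D$ is a $\mathbb C[R]$-module, and each of its elements has the form $D_h$ with $dh(x)=0$. Using the spectral projectors of $R$, we get $\mathcal D=\bigoplus_\lambda\mathcal D|_{V_\lambda}$.

By (3) again, $\mathcal D\,\varepsilon(R)\subset\mathcal D^\alpha\subset\mathcal D$. The operator $\varepsilon(R)$ is invertible on $V_\lambda$ for $\lambda\neq\alpha$, so $\mathcal D^\alpha$ contains all those summands. Therefore
$$\mathcal D^\alpha=\bigoplus_{\lambda}\mathcal D^\alpha|_{V_\lambda},\qquad \mathcal D^\alpha|_{V_\lambda}=\mathcal D|_{V_\lambda}\quad(\lambda\ne\alpha). \tag{4}$$

**Step 3: weights.** We have $T_x^*O=T_x^*M/\ker P_\alpha$. By (L1)–(L3), $T$ is the orthogonal sum of the spaces
$$T_\lambda=U_\lambda^\perp/U_\lambda\quad(\lambda\neq\alpha),\qquad T_\alpha=(NU_\alpha)^\perp/(U_\alpha+\ker N).$$
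Here complements are taken in $V_\lambda$ with respect to $Q$. In both cases $\dim T_\lambda=2s_\lambda$.

Let $\lambda\ne\alpha$. Our operators vanish on $U_\lambda$ and on its dual $V_\lambda/U_\lambda^\perp$. So $T_\lambda$ and $V_\lambda$ have the same non-zero weights. Each generalized weight space in $V_\lambda$ is $R$-invariant, and therefore meets $\ker(R-\lambda)=\mathfrak g_\lambda/\mathfrak z_\lambda$. The operators kill $\mathfrak z_\lambda$. Thus $T_\lambda$ and $\mathfrak g_\lambda$ have the same set of non-zero weights.

In the same way, $T_\alpha$ has the same set of non-zero weights as $V_\alpha/\ker N\cong\operatorname{im}N$, and hence as $\operatorname{im}N\cap\ker N$. Since $\operatorname{im}N=(\ker N)^\perp$, this last space is $\mathfrak h_\alpha/\mathfrak z_\alpha$.

By Step 1 and (4), the weights of $\mathcal D^\alpha$ on $T_\lambda$ span a space of dimension $\rho_\lambda$. Hence $\rho_\lambda\le s_\lambda$. By (4), the weights on $T$ span a space of dimension $\sum\rho_\lambda$. This equals $s$ exactly when $\rho_\lambda=s_\lambda$ for all $\lambda$.

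Conjugation exchanges the summands for $\lambda$ and $\bar\lambda$ in (4). So a non-zero weight belonging to a non-real $\lambda$ is independent of its conjugate. The statement about the type follows. ∎

## 5. Proof of Theorem 2

We show that each vanishing action variable is a sum of functions of single eigenvalues, and then that its zero set restricts this sum to at most two terms. Separation properties of this kind on regular tori go back to Brouzet [Br] and Fernandes [F]. The principle that the associated torus action preserves invariant tensors is emphasised by Zung [Z].

Assume that $x$ is non-degenerate. We work with Taylor series at $x$. Let $\mathcal O$ be the ring of complex formal functions on $O$, and write $Y_g=P_\alpha dg$.

**Step 0: formal normal form.** There are complex formal Darboux coordinates $(p_i,q_i,I_l,\theta_l)$ on $O$, with $1\le i\le s$, such that
$$\mathcal F|_O\subset\mathcal B=\mathbb C[[J_1,\dots,J_s,I]],\qquad J_i=p_iq_i .$$

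This is the standard formal version of Vey's theorem [V]. To obtain it, choose the $I_l$ in $\mathcal F$. Then put an element of $\mathcal F$ with non-resonant transversal quadratic part into Birkhoff normal form, with $I$ as parameters. Every series commuting with this element and with $I$ lies in $\mathcal B$.

Let $\mathfrak m$ be the maximal ideal of $\mathcal B$. By non-degeneracy, the elements of $\mathcal F$ vanishing at $x$ span $\mathfrak m/\mathfrak m^2$.

**Step 1: the generic point of $O$.** Let $K$ be an algebraic closure of the fraction field of $\mathcal O$. Derivations of $\mathcal O$ extend uniquely to $K$. Along $O$, the tensors $P,Q$ give a pencil of rank $2n$ over $K$, to which (L1)–(L4) apply. In this step $L,V,R$ refer to that pencil.

The space $V'=L^\perp/(L+\ker P_\alpha)$ is a symplectic subquotient of $T^*O\otimes K$. Each $V_\mu$ with $\mu\neq\alpha$ is an orthogonal summand of it. Since $\mathcal F$ contains a coordinate system of $\mathcal B$, its differentials span a Lagrangian subspace of $T^*O\otimes K$. They therefore span a Lagrangian subspace $U'\subset V'$.

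Let $\nu$ run over the distinct roots of $\prod\chi_j$ in $K$, with multiplicities $n_\nu$. Lemma 9 gives
$$R\sum_\nu n_\nu\nu^l[d\nu]=\sum_\nu n_\nu\nu^{l+1}[d\nu],\qquad l\ge0 .$$
By invertibility of the Vandermonde matrix, the classes $[d\nu]$ belong to $U'$ and satisfy $R[d\nu]=\nu[d\nu]$. They span $U'$ by the chain rule.

Let $\mu\ne\alpha$ be one of these roots. By (L4), $V_\mu\neq0$. The subspace $K[d\mu]=U'\cap V_\mu$ is Lagrangian in $V_\mu$. Hence $\dim V_\mu=2$ and $[d\mu]\ne0$. By (L4), $\mu$ is a simple root of $\prod\chi_j$. By (L2) and (L3), $\ker P_\mu$ projects onto $V_\mu$.

Let $\mu_1,\dots,\mu_m$ be the roots of those $\chi_j$ with $\lambda_j\neq\alpha$. None of them equals $\alpha$. Put
$$E_a=P_\alpha(\ker P_{\mu_a})\subset TO\otimes K .$$
These spaces are mutually symplectically orthogonal. By the previous paragraph there is $v_a\in E_a$ with $v_a(\mu_a)=1$. By orthogonality, $v_a$ kills every other root and every $\mathcal C_\omega$.

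**Step 2: coordinates on $\mathcal B$.** Let $\sigma$ be the collection of the $m$ functions
$$\sigma_{jl}=\sum_{\chi_j(\mu)=0}(\mu-\lambda_j)^l,\qquad \lambda_j\neq\alpha,\quad 1\le l\le m_j .$$
Let $\mathfrak F'\subset\mathfrak F$ be the sum of all $\mathcal C_\omega$ and of those $\mathcal H_j$ with $\lambda_j=\alpha$. The $v_a$ kill $\mathfrak F'$. The square matrix $\big(v_a(\sigma_{jl})\big)$ is invertible, because the roots are distinct.

By Step 0, $\mathcal B$ has coordinates consisting of a subset $\sigma'\subset\sigma$ and a tuple $w$ of elements of $\mathfrak F'$. If $\sigma'\ne\sigma$, some non-trivial $K$-combination of the $v_a$ kills $\sigma'$ and $w$. It then kills all of $\mathcal B$, including $\sigma$, which is impossible. So $\sigma'=\sigma$.

Each $\partial/\partial\sigma_{jl}$ now agrees on $\mathcal B$ with a $K$-combination of the $v_a$. Therefore
$$\mathcal B=\mathbb C[[\sigma,w]],\qquad \mathfrak F'|_O\subset\mathbb C[[w]]. \tag{5}$$

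For a root $\mu_a$ of $\chi_j$, put $z_a=\mu_a-\lambda_j$. By (5) and the theorem on symmetric functions, adjoining the roots to $\mathcal B$ gives the power series ring $\mathbb C[[z_1,\dots,z_m,w]]$.

Fix $i$ and put $J=J_i$. Write $dJ=\sum_g c_g\,dg$, where $g$ runs over the coordinates $(\sigma,w)$.

**Step 3: separation.** We claim that
$$\frac{\partial^2J}{\partial z_a\partial z_b}=0\qquad(a\ne b). \tag{6}$$

Let $Z$ be a formal vector field on $M$ that is tangent to $O$, preserves $P$ and $Q$, and kills $\mathcal F$. Then $Z$ kills the simple root $\mu_a$. So $\mathcal L_Z$ preserves $\ker P_{\mu_a}$ along $O$, and
$$[Z|_O,E_a]\subset E_a. \tag{7}$$
By Lemma 9, this applies to $Z=Y_f$ for every $f\in\mathfrak F$.

We show that (7) also holds for $Y_J$. Choose $f\in\mathfrak F$ with $f|_O\equiv J \bmod\mathfrak m^2$. Let $Z$ be the semisimple part of the formal field $Y_f$ on $M$. On each finite jet space of tensors, $\mathcal L_Z$ is a polynomial in $\mathcal L_{Y_f}$ without constant term. So $Z$ has all the properties listed above.

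On $O$ we have $Y_f=Y_J+Y_{f-J}$. The two summands commute, the first is linear and diagonal, and the second has nilpotent linear part. Hence $Z|_O=Y_J$, as required.

Now
$$[Y_J,v_a]=\sum_g c_g[Y_g,v_a]-\sum_g v_a(c_g)Y_g .$$
By (7), $\sum_g v_a(c_g)Y_g\in E_a$. Pairing symplectically with $v_b$ gives
$$\sum_{g\in\sigma}v_a(c_g)\,v_b(g)=0 .$$
On $\mathcal B$ we have $v_a=\partial/\partial z_a$. Also $\partial^2g/\partial z_a\partial z_b=0$ for $g\in\sigma$. So the last identity is (6).

**Step 4: divisibility.** We claim that, in $\mathbb C[[z,w]]$,
$$J\ \text{ divides }\ (\mu_a-\mu_b)\,\frac{\partial J}{\partial z_a}\,\frac{\partial J}{\partial z_b}. \tag{8}$$

Choose $\omega\in\Omega\setminus\{\alpha\}$ such that no coordinate $g$ has a component in $\mathcal C_\omega$. Put $\kappa(t)=\varepsilon(t)/(t-\omega)$ and $h_g=\kappa(t)g\in\mathfrak F$. Then $P_\omega dh_g=P_\alpha dg$, so along $O$
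$$P_\omega\Big(\sum_g c_g\,dh_g\Big)=Y_J .$$

The right side vanishes modulo the ideal $(p_i,q_i)$. The tensor $P_\omega$ has constant rank, and its kernel is spanned by the differentials of Casimirs $C_l\in\mathcal C_\omega$. Hence, for some $e_l\in\mathcal O$, all components of
$$\vartheta=\sum_g c_g\,dh_g-\sum_l e_l\,dC_l$$
vanish modulo $(p_i,q_i)$.

Restrict $\vartheta$ to $O$ and expand it, by the chain rule in $\mathcal B$, in terms of $dJ_1,\dots,dJ_s,dI$. Apart from $dJ$, these forms remain independent over the domain $\mathcal O/(p_i,q_i)$. So modulo $(p_i,q_i)$ only the coefficient $e$ of $dJ$ can be non-zero.

Rewrite this expansion in the coordinates $(\sigma,w)$. By (5), the $C_l$ and the $h_g$ with $g\in w$ do not depend on $\sigma$. Thus
$$\sum_{g\in\sigma}c_g\frac{\partial h_g}{\partial g'}\equiv e\,\frac{\partial J}{\partial g'}\pmod{(p_i,q_i)}\qquad\text{for all }g'\in\sigma .$$

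Consider the two vectors $\big(\sum_{g\in\sigma} c_g\,\partial h_g/\partial g'\big)_{g'}$ and $(\partial J/\partial g')_{g'}$. Their $2\times2$ minors lie in $\mathcal B\cap(p_i,q_i)=J\mathcal B$.

Multiply both vectors by the matrix $(\partial g'/\partial z_a)$. Since $\partial h_g/\partial z_a=\kappa(\mu_a)\,\partial g/\partial z_a$, they become $\big(\kappa(\mu_a)\,\partial J/\partial z_a\big)_a$ and $(\partial J/\partial z_a)_a$. Their minors are still divisible by $J$.

The function $\kappa$ is a non-constant Möbius function with no pole in $\Lambda$. So $\kappa(\mu_a)-\kappa(\mu_b)$ is a unit times $\mu_a-\mu_b$. This proves (8).

**Step 5: the form of $J$.** Put $\hat J=J|_{w=0}$. By (6),
$$\hat J=\sum_a\gamma_a(z_a),\qquad\gamma_a(0)=0 .$$
By symmetry, $\gamma_a=\gamma_b$ whenever $\mu_a$ and $\mu_b$ are roots of the same factor.

Suppose that $\gamma_a\neq0$ and $\gamma_b\ne0$ for some $a\neq b$. By (8), $\hat J$ divides $(\mu_a-\mu_b)z_a^kz_b^l$ for some $k,l\geq 0$. It is a non-unit, and it is divisible by neither $z_a$ nor $z_b$. So $\mu_a-\mu_b$ is not a unit, and $\hat J$ is a unit times $\mu_a-\mu_b=z_a-z_b$.

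Setting $z_a=z_b$ shows that $\gamma_b=-\gamma_a$ and that all other $\gamma_c$ vanish. By the symmetry, $\mu_a$ and $\mu_b$ must then belong to factors of degree one. Likewise, if exactly one $\gamma_a$ is non-zero, its factor has degree one. We have proved:

> $(*)$ Each $\hat J_i$ equals $0$, $\gamma(z_a)$ or $\gamma(z_a)-\gamma(z_b)$ for a one-variable series $\gamma$. Here $\mu_a,\mu_b$ are roots of factors of degree one through the same $\lambda$.

**Step 6: conclusion.** Let $\ell_i$ be the linear part of $\hat J_i$ in the coordinates $\sigma$. By $(*)$, it is a multiple of some $z_a$ or $z_a-z_b$.

Since $dJ_i(x)=0$ on $O$, we have $d\ell_i(x)\in d\mathfrak F'(x)+\ker P_\alpha$. So the class of $d\ell_i(x)$ in $V$ lies in $V_\alpha$, where $V_\alpha=0$ if $\alpha\notin\Lambda$. It also lies in some $V_\lambda$ with $\lambda\neq\alpha$. Hence $d\ell_i(x)\in L$.

Conversely, let $\ell$ be a linear combination of the $\sigma_{jl}$ with $d\ell(x)\in L$. There is a sum of Casimirs $C$, vanishing at $x$, with $d(\ell-C)(x)=0$. Then $\ell-C$ is a linear combination of the $J_i$ modulo $\mathfrak m^2$. Setting $w=0$ and using (5), we find that $\ell$ is a combination of the $\ell_i$.

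Finally, the $\sigma_{jl}$ and the coefficients of $\chi_j$ differ by an invertible polynomial change of variables. This proves Theorem 2. ∎

## 6. Proofs of the explicit criteria

**Proof of Corollary 3.** Let $\lambda\ne\alpha$. If $x$ is non-degenerate, Theorem 2 leaves two possibilities: $\dim U_\lambda=m_\lambda$, or $m_\lambda=1$ and $U_\lambda=0$. In the second case, the condition $\rho_\lambda=s_\lambda$ is (b). By Theorem 1, it remains to show that when $\dim U_\lambda=m_\lambda$, the number $\rho_\lambda$ is the rank of the roots of $\mathfrak z_\lambda$.

If $m_\lambda=0$, then $W\cap\mathfrak g_\lambda=\mathfrak z_\lambda$, so $\mathfrak a_\lambda=\operatorname{ad}\mathfrak z_\lambda$.

Let $m_\lambda\ge1$, let $\chi$ be the factor, and put $\varphi=c\tau$ in (1). Then $(R-\lambda)[dh]+c[d\tau]=0$ in $V$. Since $[d\tau]$ generates the non-zero module $U_\lambda$, this forces $c=0$. So $\mathfrak a_\lambda=\operatorname{ad}(W\cap\mathfrak g_\lambda)$.

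The module $U_\lambda$ is cyclic, so $\mathfrak z_\lambda$ has codimension one in $W\cap\mathfrak g_\lambda$. The covector $y=d\chi(\lambda)|_x$ lies in $W\cap\mathfrak g_\lambda$ by (2), and it is not in $L$ by the independence of the coefficients. Thus $W\cap\mathfrak g_\lambda=\mathfrak z_\lambda\oplus\mathbb Cy$.

By (2), $[y,\eta]=Q(d\tau,\eta)\,y$. So $(\operatorname{ad}y)^2=0$, and all weights vanish on $\operatorname{ad}y$. ∎

**Proof of Corollary 4.** Here $U=0$ and $\mathfrak a_\lambda=\operatorname{ad}\mathfrak z_\lambda$. The non-zero weights come in pairs, so
$$2\rho_\lambda\le\dim\mathfrak k_\lambda/\mathfrak z_\lambda\le2s_\lambda .$$
The first inequality is an equality exactly when $(\mathfrak k_\lambda,\mathfrak z_\lambda)$ is a non-degenerate pair.

For $\lambda\neq\alpha$, the second is an equality exactly when $\ker(R-\lambda)=V_\lambda$. For $\lambda=\alpha$, it is an equality exactly when $\operatorname{im}N\cap\ker N=\operatorname{im}N$, that is, $N^2=0$. Now apply Theorem 1. ∎

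**Proof of Corollary 5.** Apply Corollary 3 with $L=0$ and $m_\lambda=d_\lambda$. Case (a) becomes the stated independence.

In case (b), $W\cap\mathfrak g_\lambda=0$. So $\mathfrak a_\lambda$ is spanned by the operator $D\eta=-d^2\mu(Q\eta,\cdot)$ on the symplectic plane $\mathfrak g_\lambda$, and
$$Q(D\eta,\eta')=d^2\mu(Q\eta,Q\eta').$$
The operator $D$ has non-zero eigenvalues exactly when this form is non-degenerate. For real $\lambda$, they are imaginary exactly when the form is definite. ∎

**Proof of Corollary 6.** Suppose that a non-real eigenvalue occurs. By compactness, choose $x$ and $\lambda$ maximizing $\operatorname{Im}\lambda>0$.

In case (a) of Corollary 5, the differentials of the coefficients of $\chi_\lambda$ are independent in $V_\lambda$, and their conjugates lie in $V_{\bar\lambda}$. So the coefficients define a submersion to $\mathbb C^{d_\lambda}$ near $x$. This contradicts maximality.

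In case (b), differentiating $P\,d\mu=\mu Q\,d\mu$ shows that the kernel of $d^2\mu(x)$ contains $\operatorname{im}P_\lambda$, and hence $Q(\mathfrak g_{\bar\lambda})$. Thus $d^2\mu(v+\bar v,v+\bar v)=d^2\mu(v,v)$ for $v\in Q(\mathfrak g_\lambda)$. This takes every complex value, which again contradicts maximality.

So all eigenvalues are real. If $d_\lambda\ge2$ at some point, case (a) holds there. The coefficients of $\chi_\lambda$ then define a submersion to $\mathbb R^{d_\lambda}$, which produces non-real roots nearby. Hence $d_\lambda=1$ everywhere, and the ordered eigenvalues split $TM$ into symplectic plane bundles.

On $\mathbb{CP}^n$ we have $c(TM)=(1+h)^{n+1}$. For $n\ge2$, the degrees $k_1,\dots,k_n$ of the plane bundles would satisfy $\sum k_i=\sum k_i^2=n+1$. This violates the Cauchy–Schwarz inequality. ∎

**Proof of Theorem 7.** *Necessity.* Let $x$ be non-degenerate. In §5 there are now no variables $w$, so $J_i=\hat J_i$. The $J_i$ are independent in $\mathfrak m/\mathfrak m^2$, so $\gamma'(0)\ne0$ in $(*)$. Hence a difference $\mu_a-\lambda$ or $\mu_a-\mu_b$ equals a unit times $p_iq_i$, and is nodal.

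This gives $s$ edges with non-proportional Hessians. Their differences are linearly independent in $\mathfrak m/\mathfrak m^2$, so they form a forest.

Any nodal difference of vertices lies in the span of the $J_i$ modulo $\mathfrak m^2$. Its two vertices are therefore joined by a path in this forest. The rank of its Hessian is twice the length of the path, so the path is a single edge. Thus $\Gamma$ has no other edges.

*Sufficiency.* An edge $e$ with Hessian $\eta\eta'$ gives an operator $D_e$ of rank two. It has eigenvectors $\eta,\eta'$ with opposite non-zero eigenvalues.

For another edge $e'$, the operator $D_{e'}$ commutes with $D_e$, so $\eta,\eta'$ are also eigenvectors of $D_{e'}$. Their eigenvalues are opposite, because $Q(\eta,\eta')\ne0$. If these were non-zero, the two Hessians would be proportional. Hence $D_{e'}\eta=0$.

The $s$ edges thus give $s$ independent weights. Non-zero weights occur on $T$ by Step 3 of §4, so $x$ is non-degenerate.

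*Realization.* Choose a root in each component of a given forest. Call one of the roots $*$ and put $\mu_*=0$. For each vertex $v\ne*$ take a real plane with $Q_v=\partial_{p_v}\wedge\partial_{q_v}$.

- If $v$ is a root, put $\mu_v=J_v=p_v$.
- If $v$ has parent $v'$, put $\mu_v=\mu_{v'}+J_v$. Here $J_v=(p_v^2+q_v^2)/2$ for an elliptic edge and $J_v=p_vq_v$ for a hyperbolic edge.

Define the polynomial bivectors
$$Q=\sum_{v\ne*}Q_v,\qquad P=\sum_{v\ne*}\mu_vQ_v+\frac12\sum_{v\text{ not a root}}(p_v\partial_{p_v}+q_v\partial_{q_v})\wedge Q\,d\mu_{v'} .$$

On a dense open set, take the standard local angles $\phi_v$, with $\phi_v=q_v$ at roots. Then $Q_v=\partial_{J_v}\wedge\partial_{\phi_v}$, and $\frac12(p_v\partial_{p_v}+q_v\partial_{q_v})=J_v\partial_{J_v}$ at non-roots.

Extend the linear change of variables $J\mapsto\mu$ to canonical coordinates $(\mu_v,\psi_v)$. We have
$$\partial_{\psi_v}=Q\,d\mu_v,\qquad \partial_{\mu_v}=\partial_{J_v}-\sum_{u:\,u'=v}\partial_{J_u}.$$
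Substitution gives
$$Q=\sum\partial_{\mu_v}\wedge\partial_{\psi_v},\qquad P=\sum\mu_v\,\partial_{\mu_v}\wedge\partial_{\psi_v}.$$

By continuity, $P$ and $Q$ are compatible Poisson tensors everywhere, with factors $t-\mu_v$ for $v\ne *$. The family $\mathcal F$ is generated by the $J_v$. So the origin is non-degenerate, and it has the prescribed forest and types. ∎

## 7. A non-degenerate point with a non-trivial Jordan block

Identify $\mathfrak u(3)^*$ with the Hermitian matrices. Let $P$ be the Lie–Poisson tensor, and let $Q$ be its value at $A=\operatorname{diag}(1,-1,0)$. Take $\alpha=0$, $r=0$ and
$$x=\begin{pmatrix}1&1&0\\1&1&0\\0&0&0\end{pmatrix}.$$
The leaf $O\cong\mathbb{CP}^2$ is singular, and $\ker P_t(x)$ is the centralizer of $x-tA$.

The upper $2\times2$ block of $x-tA$ is never scalar and has determinant $-t^2$. Hence $\Lambda=\{0\}$, and $L$ is spanned by $x$ and the diagonal matrices. This gives $\dim L=4$, $\dim L^\perp=8$ and $\dim V=4$.

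We have $\mathfrak g_0=\mathfrak{gl}(1)\oplus\mathfrak{gl}(2)$, and $\mathfrak z_0=\langle\mathrm{Id},x,E_{33}\rangle$ is a Cartan subalgebra of it. The compression of $A$ to $\ker x$ is zero. So $Q$ vanishes on $\mathfrak g_0$, that is, $\mathfrak h_0=\mathfrak g_0$. Therefore $\ker N=\operatorname{im}N$ has dimension two, and $N\ne0=N^2$.

By Corollary 4 and Theorem 1, $x$ is a non-degenerate point of corank one on $O$. It is elliptic, because the roots are imaginary on $\mathfrak u(3)$.

The pencil is not diagonalizable at $x$, so the same point is degenerate on every regular leaf through it. Its spectral curve $\mu(\mu^2-2\mu-t^2)=0$ has a tacnode, so it is not covered by [I2] either.

## References

[B] A. Bolsinov, Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution, *Math. USSR Izv.* 38 (1992).

[BI] A. Bolsinov, A. Izosimov, Singularities of bi-Hamiltonian systems, *Comm. Math. Phys.* 331 (2014), 507–543; arXiv:1203.3419.

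[BKM1] A. Bolsinov, A. Konyaev, V. Matveev, Applications of Nijenhuis geometry: nondegenerate singular points of Poisson–Nijenhuis structures, arXiv:2001.04851.

[BKM2] A. Bolsinov, A. Konyaev, V. Matveev, Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry, arXiv:2611.39065.

[BQT] F. Bonechi, J. Qiu, M. Tarlini, Complete integrability from Poisson–Nijenhuis structures on compact hermitian symmetric spaces, arXiv:1503.07339.

[Br] R. Brouzet, Systèmes bihamiltoniens et complète intégrabilité en dimension 4, *C. R. Acad. Sci. Paris* 311 (1990).

[F] R. L. Fernandes, Completely integrable bi-Hamiltonian systems, *J. Dynam. Differential Equations* 6 (1994).

[I1] A. Izosimov, Generalized argument shift method and complete commutative subalgebras in polynomial Poisson algebras, arXiv:1406.3777.

[I2] A. Izosimov, Singularities of integrable systems and nodal curves, arXiv:1408.4844.

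[K1] I. Kozlov, Integrability of bi-Hamiltonian systems using Casimir functions and characteristic polynomials, arXiv:2410.11032.

[K2] I. Kozlov, Shifts of semi-invariants and complete commutative subalgebras in polynomial Poisson algebras, arXiv:2307.10418.

[T] R. C. Thompson, Pencils of complex and real symmetric and skew matrices, *Linear Algebra Appl.* 147 (1991).

[V] J. Vey, Sur certains systèmes dynamiques séparables, *Amer. J. Math.* 100 (1978).

[Z] N. T. Zung, A conceptual approach to the problem of action-angle variables, *Arch. Ration. Mech. Anal.* 229 (2018).
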